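\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
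\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\END}{\mathcal{E}nd}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\title[Semiregularity for coherent systems]{Semiregularity for coherent systems and the Grzegorczyk--Newstead conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{14H60, 14H51, 14D15}
\keywords{coherent systems, higher rank Brill--Noether theory, special determinant, obstructions, semiregularity}

\begin{document}

\begin{abstract} We define a semiregularity map for coherent systems with fixed determinant on a curve and prove that it annihilates all obstructions. We show that the dimension bound conjectured by Grzegorczyk and Newstead is false in every rank $n\ge 2$, and false even on Petri curves in every rank $n\ge 3$. On the other hand, we prove it in every rank on a general curve whose genus is large with respect to the number of sections.
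\end{abstract}

\maketitle

\section{Introduction}

This section describes the problem and its history. The definitions and the complete list of results are collected in Section~\ref{sec.results}.

Brill--Noether theory predicts the dimension of a space of bundles with sections by counting determinantal conditions. Consider, on a curve of genus $g$, the bundles of rank $n$ with a fixed determinant $L$ of degree $d$, together with a $k$-dimensional space of sections. For these the count gives the lower bound
\begin{equation}\label{equ.beta}
\beta=(n^2-1)(g-1)-k\big(k-d+n(g-1)\big).
\end{equation}
Bertram and Feinberg \cite{BeF} and Mukai \cite{Muk} discovered that, when $n=2$ and $L$ is the canonical bundle, $\binom{k}{2}$ of the equations are redundant.

Osserman recognised this as a feature of special determinants in general, and proposed to replace $\beta$ with
\begin{equation}\label{equ.gamma}
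\gamma=\beta+\binom{k}{n}h^1(L).
\end{equation}
He proved that $\gamma$ is a lower bound when $n=2$ and $h^1(L)\le 2$ \cite{Oss1}. Under suitable nondegeneracy assumptions he also proved it when $k=n$, and when $h^1(L)=1$ and either $k=n+1$ or $(n,k)=(3,5),(3,6)$ \cite{Oss2}. He worked on the stack of all pairs, and pointed out that there some assumption of this kind is needed. Grzegorczyk and Newstead conjectured that stability is enough.

\begin{conjecture}[{\cite[Conjecture 2.3]{GN}}]\label{conj.GN} Every irreducible component of the moduli space $G(\alpha;n,L,k)$ of $\alpha$-stable coherent systems with determinant $L$ has dimension at least $\gamma$.
\end{conjecture}

Zhang \cite{Zh} proved the conjecture for generically generated systems of rank two on a Petri curve. It appears again as the first part of Question 4.1 in Newstead's list of open problems \cite{New}. We are not aware of an earlier counterexample, nor of a result that covers arbitrary $n$ and $k$.

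In deformation theory, redundant equations are often detected by a \emph{semiregularity map}, that is, a linear map on an obstruction space which vanishes on the obstructions. Such maps were introduced for subvarieties by Bloch \cite{Bl} and for sheaves by Buchweitz and Flenner \cite{BuF}. The latter authors also proposed to view them as the obstruction maps of morphisms to unobstructed deformation problems. We apply this principle to the $n$th exterior power, which turns a coherent system with determinant $L$ into a collection of sections of the fixed line bundle $L$. The outcome is a lower bound $\gamma-\delta$, valid on every curve, where the \emph{defect} $\delta$ is the number of sections of an explicit vector bundle. The rest of the paper studies when the defect vanishes and when it really lowers the dimension. We obtain in particular:

\begin{corollary}[of Theorems~\ref{thm.all} and~\ref{thm.petri}] Conjecture~\ref{conj.GN} is false whenever $n\ge 2$ and $k\ge n+2$. For Petri curves it is true in rank two and false in every rank $n\ge 3$.
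\end{corollary}

\begin{theorem}[=Theorem~\ref{thm.general}] Conjecture~\ref{conj.GN} is true, for every $L$ and every $\alpha$, on a general curve of genus $g>10\binom{k}{n}$.
\end{theorem}

In the counterexamples just mentioned, the bundle is stable and generated by the given sections, and the system is $\alpha$-stable for all $\alpha>0$. We do not decide whether the inequality holds on a general curve when $k>n\ge 3$ and $g\le 10\binom{k}{n}$.

\bigskip
\section{Semiregular coherent systems and statement of the main results}
\label{sec.results}

By a curve we mean a smooth connected complex projective curve $C$ of genus $g\ge 2$, and $K$ denotes its canonical bundle. It is a \emph{Petri curve} if the multiplication map $H^0(A)\otimes H^0(K\otimes A^{-1})\to H^0(K)$ is injective for every line bundle $A$. A general curve has this property \cite{Gi}. On a Petri curve we have, by Riemann--Roch,
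\begin{equation}\label{equ.petri}
h^0(A)\,h^1(A)\le g,\qquad\qquad h^0(A)\ge j\ge 2\ \Longrightarrow\ \deg A>\frac{j-1}{j}\,g .
\end{equation}

A \emph{coherent system} of type $(n,d,k)$ is a pair $(E,V)$, where $E$ is a vector bundle of rank $n$ and degree $d$, and $V\subset H^0(E)$ is a subspace of dimension $k\ge 1$. It is (generically) \emph{generated} if the evaluation map $e\colon V\otimes\Oh_C\to E$ is (generically) surjective. A subsystem is a pair $(F,W)$, with $F\subset E$ a nonzero subsheaf and $W\subset V\cap H^0(F)$. For $\alpha>0$, the system is \emph{$\alpha$-stable} if
\[ \frac{\deg F+\alpha\dim W}{\rk F}<\frac{d+\alpha k}{n}\qquad\text{for every subsystem }(F,W)\ne (E,V).\]
We call it \emph{balanced} if $\dim W/\rk F\le k/n$ for every subsystem. A balanced system is generically generated. If $E$ is stable and $(E,V)$ is balanced, then $(E,V)$ is $\alpha$-stable for every $\alpha>0$.

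We need the following standard facts, see \cite{BGMN,He}. An $\alpha$-stable system has only scalar endomorphisms. The $\alpha$-stable systems of a given type have a moduli scheme, whose completed local rings pro-represent their deformation functors. For $k\ge n$ this scheme does not depend on $\alpha$ when $\alpha\gg0$, and then its points are balanced. We denote by $G(\alpha;n,L,k)$ its fibre over $L\in\Pic^d(C)$ under the determinant map.

Unless otherwise stated, $(E,V)$ has rank $n\ge 2$, the numbers $\beta,\gamma$ are those of \eqref{equ.beta} and \eqref{equ.gamma}, and
\[ L=\det E,\qquad N=K\otimes L^{-1},\qquad m=h^0(N)=h^1(L),\qquad M=\ker(e).\]
Notice that $M$ is a subbundle of $V\otimes \Oh_C$ and that $H^0(M)=0$. Write $\END_0(E)$ for the sheaf of traceless endomorphisms, and consider the complex in degrees $0,1$
\[ \sT\colon\qquad \END_0(E)\longrightarrow \HOM(V\otimes\Oh_C,E),\qquad \phi\mapsto\phi e.\]
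The derivative at $e$ of the $n$th exterior power is the map
\[\begin{split} &\lambda\colon \HOM(V\otimes\Oh_C,E)\to \HOM(\Lambda^nV\otimes\Oh_C,L),\\
&\lambda(x)(v_1\wedge\cdots\wedge v_n)=\sum_{i=1}^n e(v_1)\wedge\cdots\wedge x(v_i)\wedge\cdots\wedge e(v_n).\end{split}\]
Since $\lambda(\phi e)=\tr(\phi)\,\Lambda^ne$, it vanishes on the image of $\END_0(E)$.

\begin{definition} The \emph{semiregularity map} of $(E,V)$ is the map
\[ \sigma\colon \HH^2(\sT)\to \Hom(\Lambda^nV,H^1(L))\]
induced by $\lambda$. The system is \emph{semiregular} if $\sigma$ is injective.
\end{definition}

\begin{definition} Let $\sD\subset \Lambda^nV\otimes\Oh_C$ be the subbundle $\Lambda^2M\wedge\Lambda^{n-2}V$. The \emph{defect} of $(E,V)$ is the integer $\delta=h^0(\sD\otimes N)$.
\end{definition}

Clearly $\delta=0$ if $m=0$, if $k<n$, or if $\rk M\le 1$.

\begin{theorem}[=Corollary~\ref{cor.bound}]\label{thm.bound} Let $(E,V)$ be $\alpha$-stable. Every irreducible component of $G(\alpha;n,L,k)$ through $(E,V)$ has dimension at least $\gamma-\delta$. If $(E,V)$ is semiregular, then the moduli space is smooth of dimension $\gamma-\delta$ at this point.
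\end{theorem}

\begin{remark} In the language of residues, the transpose of $\sigma$ already occurs in the work of Osserman \cite{Oss1,Oss2} and Zhang \cite{Zh}, who deduce the bound $\gamma$ from its injectivity by means of isotropic Grassmannians. Theorem~\ref{thm.bound} allows a kernel and identifies it in every rank.
\end{remark}

For arbitrary curves the situation is the following, see Corollary~\ref{cor.smallk} and Section~\ref{sec.schwarz}.

\begin{theorem}\label{thm.all} Let $n\ge2$.
\begin{enumerate}
\item Conjecture~\ref{conj.GN} holds on every curve if $k\le n$, and also if $k=n+1$ and $\alpha\gg0$.
\item If $k=n+s$ with $s\ge2$, there exist curves carrying a generated, balanced and semiregular system $(E,V)$ of rank $n$ with $k$ sections, such that $E$ is stable, $V=H^0(E)$ and $\delta$ is arbitrarily large. For every $\alpha>0$ the space $G(\alpha;n,L,k)$ is smooth at $(E,V)$, of dimension
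\[ \gamma-\delta=(n+1)sk-s^2-k^2+1.\]
\end{enumerate}
\end{theorem}

Thus the bound of Theorem~\ref{thm.bound} is attained with a positive defect for every $k\ge n+2$. The next result is proved in Corollary~\ref{cor.petri} and Section~\ref{sec.K3}. Its second part shows that Zhang's theorem does not extend to any higher rank.

\begin{theorem}\label{thm.petri} For Petri curves the following statements hold.
\begin{enumerate}
\item Conjecture~\ref{conj.GN} is true if $n=2$, and also if $k=n+2$ and $\alpha\gg0$.
\item Let $n\ge 3$, $s=\lfloor g/n\rfloor$ and $k=n+s$, and assume that $s>n$ and $\binom{k}{n}>nkg$. Then there is a Petri curve of genus $g$ with a generated balanced system $(E,V)$ of type $(n,2g-2,k)$, such that $E$ is stable, $\det E=K$ and
\[ \dim_{(E,V)}G(\alpha;n,K,k)\le \beta+nkg<\gamma\qquad\text{for every }\alpha>0.\]
\end{enumerate}
\end{theorem}

For fixed $n\ge 3$ the numerical assumptions hold for all large $g$, since $\binom{k}{n}$ grows like $g^n$ and $nkg$ like $g^2$. They also hold, for instance, for $(g,n,k)=(54,6,15)$. Finally, in Section~\ref{sec.general} we prove:

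\begin{theorem}\label{thm.general} Let $n\ge 2$ and $k\ge 1$, and let $C$ be a general curve of genus $g>10\binom{k}{n}$. Then, for every line bundle $L$ and every $\alpha>0$, every irreducible component of $G(\alpha;n,L,k)$ has dimension at least $\gamma$.
\end{theorem}

\bigskip
\section{Exterior powers and obstructions}
\label{sec.obstructions}

We begin with the rank of the semiregularity map.

\begin{lemma}\label{lem.rank} The rank of $\sigma$ is $\binom{k}{n}m-\delta$.
\end{lemma}

\begin{proof} Under the identification $E^*=\Lambda^{n-1}E\otimes L^{-1}$, the transpose of $\lambda$ is the twist by $L^{-1}$ of
\[\begin{split} &\kappa\colon \Lambda^nV\otimes\Oh_C\to V\otimes\Lambda^{n-1}E,\\
&\kappa(v_1\wedge\cdots\wedge v_n)=\sum_i(-1)^{i-1}v_i\otimes e(v_1)\wedge\cdots\wedge\widehat{e(v_i)}\wedge\cdots\wedge e(v_n).\end{split}\]
Over the function field of $C$, choose a complement $F$ of $M$ in $V$. Then $\kappa$ vanishes on $\Lambda^jM\otimes\Lambda^{n-j}F$ for $j\ge 2$. It embeds $M\otimes\Lambda^{n-1}F$ into $M\otimes\Lambda^{n-1}E$, and $\Lambda^nF$ into $F\otimes\Lambda^{n-1}E$. Hence the subbundles $\ker\kappa$ and $\sD$ agree generically, and so they are equal.

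Since $\HH^2(\sT)$ is a quotient of $H^1(\HOM(V\otimes\Oh_C,E))$, the maps $\sigma$ and $H^1(\lambda)$ have the same rank. By Serre duality, the cokernel of $H^1(\lambda)$ is dual to $H^0(\ker\kappa\otimes N)$.
\end{proof}

It is convenient to set up the deformation theory for an arbitrary morphism of vector bundles $e\colon P\to E$. Let $\sT_P$ be the complex $\END_0(E)\to\HOM(P,E)$, $\phi\mapsto \phi e$. For a local Artin $\C$-algebra $A$, let $\Def_P(A)$ be the set of isomorphism classes of the following data: a deformation $E_A$ of $E$, an isomorphism $\det E_A\simeq L\otimes A$ lifting the identity, and a morphism $P\otimes A\to E_A$ lifting $e$.

Write $C=U_0\cup U_1$ with $U_0,U_1$ affine, and put $U=U_0\cap U_1$. On each $U_i$ we can trivialise $E_A$ compatibly with the determinant. Therefore a deformation is described by a triple $(t,e_0,e_1)$, where
\[ t\in\exp\big(\Gamma(U,\END_0(E))\otimes\mathfrak{m}_A\big),\qquad e_i\in\Gamma(U_i,\HOM(P,E))\otimes A,\qquad te_1=e_0\ \text{ on }U,\]
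and both $e_i$ lift $e$. In particular the tangent space of $\Def_P$ is $\HH^1(\sT_P)$.

Let $0\to J\to B\to A\to 0$ be an extension with $\mathfrak{m}_BJ=0$. Choose liftings $\tilde t,\tilde e_0,\tilde e_1$ to $B$, with $\det\tilde t=1$, and set
\begin{equation}\label{equ.obstruction}
c=\tilde t\,\tilde e_1-\tilde e_0\in\Gamma(U,\HOM(P,E))\otimes J.
\end{equation}
Changing the liftings changes $c$ by an arbitrary \v{C}ech coboundary of $\sT_P\otimes J$. The class of $c$ in $\HH^2(\sT_P)\otimes J$ is thus a natural obstruction, and it vanishes exactly when the deformation lifts to $B$.

When $\HH^0(\sT_P)=0$, the functor $\Def_P$ is pro-represented by a complete local ring $R_P$, by Schlessinger's criterion. If all the obstructions lie in $O\otimes J$ for a fixed subspace $O\subset\HH^2(\sT_P)$, then
\begin{equation}\label{equ.hull}
R_P\simeq\C[[x_1,\ldots,x_a]]/(f_1,\ldots,f_b),\qquad a=\dim\HH^1(\sT_P),\quad b=\dim O,
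\end{equation}
see \cite[Theorem 11.1]{Ha}. For a coherent system we take $P=V\otimes\Oh_C$ and omit the subscript.

\begin{proposition}\label{prop.annihilates} For every coherent system, the semiregularity map annihilates all the obstructions of the functor $\Def$.
\end{proposition}

\begin{proof} Apply $\Lambda^n$ to the equality $\tilde t\,\tilde e_1=\tilde e_0+c$. On the left we get $\Lambda^n\tilde e_1$, because $\det \tilde t=1$. On the right we get $\Lambda^n\tilde e_0+\lambda(c)$, because $\mathfrak{m}_BJ=0$. Therefore
\[ \lambda(c)=\Lambda^n\tilde e_1-\Lambda^n\tilde e_0,\qquad \Lambda^n\tilde e_i\in\Hom(\Lambda^nV,\Gamma(U_i,L))\otimes B.\]
So the class of $\lambda(c)$ vanishes in $\Hom(\Lambda^nV,H^1(L))\otimes B$. This space contains $\Hom(\Lambda^nV,H^1(L))\otimes J$ as a subspace, and the class vanishes there too.
\end{proof}

Assume now that $(E,V)$ is $\alpha$-stable, and let $R_0$ be the completed local ring of $G(\alpha;n,L,k)$ at $(E,V)$. As the system has only scalar endomorphisms, $\HH^0(\sT)=0$. By Riemann--Roch,
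\begin{equation}\label{equ.euler}
\dim\HH^1(\sT)-\dim\HH^2(\sT)=(n^2-1)(g-1)+k\chi(E)=\beta+k^2 .
\end{equation}

\begin{lemma}\label{lem.forget} The forgetful map $R_0\to R$ is formally smooth of relative dimension $k^2$. The kernel of the map on tangent spaces is identified with $\End(V)$ via $T\mapsto eT$. In particular, the tangent space of $G(\alpha;n,L,k)$ at $(E,V)$ has dimension $\beta+\dim\HH^2(\sT)$.
\end{lemma}

\begin{proof} We are forgetting a basis of a free module of sections and an isomorphism $\det E_A\simeq L\otimes A$, which is unique up to a unit of $A$. Both can be lifted along surjections of Artin rings, and this gives smoothness. In a first order deformation with trivial image, a scalar automorphism normalises the isomorphism of determinants, and what remains is a change of basis $e+\varepsilon eT$. This is trivial if and only if $eT=\phi e$ for a global traceless endomorphism $\phi$. Such a $\phi$ preserves $V$, so it is a scalar, hence zero, and then $T=0$. The last claim follows from \eqref{equ.euler}.
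\end{proof}

\begin{corollary}\label{cor.bound} Every irreducible component of $G(\alpha;n,L,k)$ through $(E,V)$ has dimension at least $\gamma-\delta$. If $\sigma$ is injective, the moduli space is smooth of dimension $\gamma-\delta$ at $(E,V)$.
\end{corollary}

\begin{proof} By Proposition~\ref{prop.annihilates} we may take $O=\ker\sigma$ in \eqref{equ.hull}. By Krull's theorem and \eqref{equ.euler}, every component of $\operatorname{Spec}R$ has dimension at least $\beta+k^2+\rk\sigma$. If $O=0$, then $R$ is regular of this dimension. Now apply Lemmas~\ref{lem.rank} and~\ref{lem.forget}.
\end{proof}

When the defect does not vanish we shall use a second lower bound. It comes from the deformations that preserve some of the relations among the sections.

\begin{lemma}\label{lem.relations} Let $(E,V)$ be $\alpha$-stable and let $M'\subset M$ be a subbundle. Then
\[ \dim_{(E,V)}G(\alpha;n,L,k)\ge \beta+k^2-\chi(\HOM(M',E))-\dim\{T\in\End(V)\mid T(M')\subset M\}.\]
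\end{lemma}

\begin{proof} The evaluation factors through $P=(V\otimes\Oh_C)/M'$, and there is an exact sequence
\[ 0\to\sT_P\to\sT\to\HOM(M',E)[-1]\to 0.\]
Thus $\HH^0(\sT_P)=0$, and by \eqref{equ.hull} and \eqref{equ.euler} we have $\dim R_P\ge\beta+k^2-\chi(\HOM(M',E))$. Moreover $\HH^1(\sT_P)$ is the kernel of $\HH^1(\sT)\to\Hom(M',E)$. By Lemma~\ref{lem.forget}, the tangent space of the closed fibre of the forgetful map $R_0\to R_P$ is then $\{T\mid eT|_{M'}=0\}$. Finally, $\dim R_P$ is at most the sum of $\dim R_0$ and the dimension of this fibre.
\end{proof}

\bigskip
\section{Slopes of spaces of sections and vanishing of the defect}
\label{sec.slopes}

For a nonzero subspace $W\subset V$, let $F_W\subset E$ be the subsheaf generated by $W$, and let $M_W=M\cap(W\otimes\Oh_C)$ be the kernel of $W\otimes\Oh_C\to F_W$. We set
\[ \theta(W)=\frac{\rk M_W}{\dim W}=1-\frac{\rk F_W}{\dim W},\qquad \theta=\max_W\theta(W).\]
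Thus $\theta\ge\theta(V)\ge (k-n)/k$, and $(E,V)$ is balanced if and only if $\theta=(k-n)/k$.

\begin{proposition}\label{prop.extremal} Let $(E,V)$ be $\alpha$-stable, and let $W\subset V$ have minimal dimension $w$ among the subspaces with $\theta(W)=\theta$. Then:
\begin{enumerate}
\item the system $(F_W,W)$ is generated and balanced;
\item $\deg F_W/\rk F_W\le d/n$, with strict inequality unless $(F_W,W)=(E,V)$;
\item $\dim_{(E,V)}G(\alpha;n,L,k)\ge \beta+w\big(n\theta(g-1)-d\big)+k(w-1)$.
\end{enumerate}
\end{proposition}

\begin{proof} The first item follows from the maximality of $\theta(W)$. The second follows from $\alpha$-stability, because $w/\rk F_W=1/(1-\theta)\ge k/n$.

For the third we apply Lemma~\ref{lem.relations} to $M'=M_W$, which has rank $\theta w$ and degree $-\deg F_W$. By the second item,
\[ -\chi(\HOM(M_W,E))=\theta w\,n(g-1)-\theta w\,d-n\deg F_W\ge w\big(n\theta(g-1)-d\big).\]
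We claim that every nonzero linear map $T\colon W\to V$ with $T(M_W)\subset M$ is injective. Otherwise its kernel $W'$ is a proper nonzero subspace, so that $\theta(W')<\theta$ and
\[ \rk M_{T(W)}\ge\rk M_W-\rk M_{W'}>\theta\dim T(W),\]
against the definition of $\theta$. Evaluating at a fixed nonzero vector of $W$, we see that these maps form a space of dimension at most $k$. Hence the space of endomorphisms in Lemma~\ref{lem.relations} has dimension at most $k(k-w)+k$.
\end{proof}

This proposition bounds the local dimension of the moduli space. To bound the dimension of a given irreducible component, we shall apply it at a point that lies on no other component.

\begin{corollary}\label{cor.smallk} Conjecture~\ref{conj.GN} holds on every curve if $k\le n$. If $k=n+1$, it holds for every component containing a generically generated system, and in particular for $\alpha\gg0$.
\end{corollary}

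\begin{proof} If $k<n$, or if $k=n+1$ and the system is generically generated, then $\delta=0$ and Corollary~\ref{cor.bound} applies. Let $k=n$. We may assume that $\delta\ne0$, so that $m\ge1$ and $\rk M\ge2$. Then $n\theta\ge2$, and $w\ge 2$ in Proposition~\ref{prop.extremal}. The dimension is therefore at least $\beta+(2g-2-d)+1$, and $2g-2-d+1=\deg N+1\ge m$.
\end{proof}

We next recall the tensor product theorem of Faltings--W\"ustholz and Totaro, see \cite{FW,To} and \cite[Theorem 1.2.1]{DOR}. Let $\K$ be a field containing $\C$, and let $V$ be a finite dimensional complex vector space with a finite decreasing filtration on $V\otimes\K$. The slope of a nonzero complex subspace $W\subset V$ is $\sum_i i\dim\operatorname{gr}^i(W\otimes\K)/\dim W$, and $V$ is semistable if no subspace has larger slope than $V$. The theorem states that tensor products of semistable spaces are semistable. Passing to Harder--Narasimhan filtrations, it follows that the maximal slope of a subspace is additive under tensor products.

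\begin{lemma}\label{lem.tensor} On every curve, if $m=1$ and $n\theta<2$, then $\delta=0$.
\end{lemma}

\begin{proof} Take $\K=\C(C)$ and filter $V\otimes\K$ by giving weight $1$ to $M$ and weight $0$ to the quotient. The maximal slope of $V$ is $\theta$, so the maximal slope of $V^{\otimes n}$ is $n\theta$. Since $h^0(N)=1$, a nonzero section of $\sD\otimes N$ gives a nonzero vector $\xi\in\Lambda^nV\subset V^{\otimes n}$ lying in the generic fibre of $\sD$. The line spanned by $\xi$ has slope at least $2$, a contradiction.
\end{proof}

The following observation is due to Zhang \cite{Zh}.

\begin{lemma}\label{lem.zhang} On a Petri curve, let $(F,W)$ be a generically generated system of rank two. Let $A$ be a line bundle admitting a nonzero map $\det F\to K\otimes A^{-1}$. Then $W\otimes H^0(A)\to H^0(F\otimes A)$ is injective.
\end{lemma}

\begin{proof} Let $\sum x_i\otimes t_i$ be in the kernel, with the $t_i$ linearly independent. For every $x\in W$, the tensor $\sum (x_i\wedge x)\otimes t_i$ gives an element in the kernel of the Petri map of $A$. Hence $x_i\wedge x=0$ for all $x\in W$, and so $x_i=0$.
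\end{proof}

\begin{lemma}\label{lem.petridefect} On a Petri curve, $\delta=0$ in each of the following cases:
\begin{enumerate}
\item $n=2$ and $(E,V)$ is $\alpha$-stable;
\item $k=n+2$, the system is generically generated, and $n\theta<2$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) Here $\sD=\Lambda^2M\subset V\otimes M$. If the system is generically generated, Lemma~\ref{lem.zhang} with $A=N$ gives $H^0(M\otimes N)=0$, and we are done.

Otherwise $F_V$ is a line bundle, and we may assume that $k\ge 3$. By $\alpha$-stability and \eqref{equ.petri} we have $d>2\deg F_V>2g(k-1)/k$, so that $\deg N<2g/k$. If $k=3$, then $\sD\otimes N=F_V^{-1}\otimes N$ has negative degree. If $k\ge4$, then $\deg N<g/2$ and $h^0(N)\le1$. A nonzero section of $M\otimes N\subset V\otimes N$ would then give a nonzero section of $M$, which does not exist.

(2) Put $F=F_V$. Since $M$ has rank two and $\det M=\det F^{-1}$, we have
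\[\sD\simeq\Lambda^2M\otimes\Lambda^{n-2}F\simeq\Lambda^2F^*.\]
Let $t=h^0(F^*)$. As $V$ generates $F$, the space $H^0(F^*)$ embeds into $V^*$. Denote by $V_0\subset V$ its annihilator. A complement of $V_0$ splits the natural map $F\to\Oh_C^{\oplus t}$. We get $F=F_0\oplus\Oh_C^{\oplus t}$, where $F_0$ is generated by $V_0$, $H^0(F_0^*)=0$ and $M\subset V_0\otimes\Oh_C$. In particular $2/(n+2-t)=\theta(V_0)<2/n$, whence $t\le 1$.

Now consider the sequence $0\to F_0^*\to V_0^*\otimes\Oh_C\to M^*\to0$. It shows that $(M^*,V_0^*)$ is a generated system of rank two, with determinant $\det F\subset L$. By Lemma~\ref{lem.zhang} we have $H^0(F_0^*\otimes N)=0$. Since $t\le 1$, the bundle $\Lambda^2F^*$ embeds into a direct sum of copies of $F_0^*$, and so $\delta=0$.
\end{proof}

\begin{corollary}\label{cor.petri} On a Petri curve, Conjecture~\ref{conj.GN} holds if $n=2$, and also if $k=n+2$ and $\alpha\gg0$.
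\end{corollary}

\begin{proof} Combine Corollary~\ref{cor.bound} and Lemma~\ref{lem.petridefect}. In the second case the systems are balanced, so $n\theta=2n/(n+2)<2$.
\end{proof}

\bigskip
\section{Schwarzenberger bundles and complete intersections}
\label{sec.schwarz}

In this section we prove the second part of Theorem~\ref{thm.all}. Let $k=n+s$ with $n,s\ge2$. Let $V$ and $V'$ be the spaces of binary forms of degrees $k-1$ and $s-1$, and let $\PP^n$ be the projective space of binary forms of degree $n$. Multiplication of forms defines the Schwarzenberger bundle $\sE$:
\begin{equation}\label{equ.schwarz}
0\to V'\otimes\Oh_{\PP^n}(-1)\to V\otimes\Oh_{\PP^n}\to\sE\to0.
\end{equation}
It has rank $n$, determinant $\Oh(s)$, and $H^0(\sE)=V$. Over a form with distinct roots, the map from $V$ to the fibre of $\sE$ is the evaluation at the $n$ roots. Therefore
\begin{equation}\label{equ.independent}
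v_1,\ldots,v_n\in V\text{ linearly independent}\ \Longrightarrow\ v_1\wedge\cdots\wedge v_n\ne0\text{ in }H^0(\det\sE).
\end{equation}

The bundle $\sE$ is slope stable \cite{BS}. Indeed, for $0<q<n$ the bundle $\Lambda^q\sE$ has a resolution with terms $S^jV'\otimes\Lambda^{q-j}V\otimes\Oh(-j)$, $0\le j\le q$. Hence $H^0(\Lambda^q\sE(-1))=0$, and every subsheaf of rank $q$ has nonpositive degree.

The map $\lambda$ and the bundle $\sD$ are defined on $\PP^n$ by the same formulas as on a curve. Let $\sP$ be the cokernel of $\END_0(\sE)\to\HOM(V\otimes\Oh,\sE)$, and let $\sN=\sD^*\otimes\det\sE$.

\begin{lemma}\label{lem.sequences} There are exact sequences of vector bundles
\[ 0\to\Oh\to\sP\to V'^*\otimes\sE(1)\to0,\qquad
0\to\sP\xrightarrow{\ \lambda\ }\Lambda^nV^*\otimes\det\sE\to\sN\to0 .\]
Moreover $\sN\ne0$, $H^1(\sP)=0$ and $h^0(\sP)=1+s\big((n+1)k-s\big)$.
\end{lemma}

\begin{proof} The first sequence is obtained by applying $\HOM(-,\sE)$ to \eqref{equ.schwarz} and dividing by $\END_0(\sE)$. The linear algebra in the proof of Lemma~\ref{lem.rank} applies at every point of $\PP^n$. It shows that $\lambda$ has constant rank $1+ns=\rk\sP$ and cokernel $\sN$, which gives the second sequence. We have $\sD\ne 0$ because $n,s\ge2$. Finally, \eqref{equ.schwarz} gives $H^1(\sE(1))=0$ and $h^0(\sE(1))=(n+1)k-s$.
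\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.all}(2)] Cut $\PP^n$ successively with $n-1$ general hypersurfaces of large degrees $a_1,\ldots,a_{n-1}$, and let $C$ be the resulting curve. By the theorem of Mehta and Ramanathan, the restriction of a slope stable bundle to a general hypersurface section of sufficiently large degree is slope stable \cite[Theorem 7.2.8]{HL}. So we may assume that $E=\sE|_C$ is stable. By Serre duality and vanishing, we may also assume that restriction to $C$ is bijective on the global sections of the four bundles $\sE$, $\det\sE$, $\sP$ and $\sN$.

Then $V=H^0(E)$ generates $E$, and \eqref{equ.independent} remains true on $C$. A subsheaf of $E$ of rank $r<n$ therefore contains at most $r$ independent elements of $V$. Thus $(E,V)$ is balanced, and it is $\alpha$-stable for every $\alpha>0$.

The complex $\sT$ is quasi-isomorphic to $\sP|_C[-1]$, and $\sigma$ is the map $H^1(\sP|_C)\to\Lambda^nV^*\otimes H^1(L)$ induced by the second sequence of Lemma~\ref{lem.sequences}. Since $H^1(\sP)=0$, every section of $\sN$ lifts to $\Lambda^nV^*\otimes\det\sE$. Every section of $\sN|_C$ extends to $\PP^n$, so the same is true on $C$. Hence $\sigma$ is injective. By Corollary~\ref{cor.bound} and Lemma~\ref{lem.forget}, the moduli space is smooth at $(E,V)$ of dimension
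\[\gamma-\delta=h^0(\sP|_C)-k^2=(n+1)sk-s^2-k^2+1 .\]

Finally, write $\det \sN=\Oh(c)$. By Serre duality and adjunction,
\[ \delta=h^1(\sN|_C)\ge-\chi(\sN|_C)=\Big(\frac{\rk\sN}{2}\Big(\sum_i a_i-n-1\Big)-c\Big)\deg C,\]
and this tends to infinity with the degrees.
\end{proof}

The condition on $\alpha$ in Theorem~\ref{thm.all}(1) cannot be omitted either. The following example uses collinear sections, of the kind for which Zhang \cite{Zh} observed that the transpose of $\sigma$ has a kernel.

\begin{example} Let $C$ be hyperelliptic of genus $8$, with hyperelliptic line bundle $A$, so that $K=A^7$. Consider a general extension $0\to A^2\to E\to A^3\to0$, and let $V=H^0(A^2)$. Here $(n,d,k)=(2,10,3)$, $\beta=0$, $m=3$ and $\gamma=9$.

The extension class $\eta$ lies in the $9$-dimensional space $H^0(A^8)^*$. A line subbundle of degree at least $5$ would lift $A^3(-p)$ to $E$ for some $p\in C$. For each $p$ this confines $\eta$ to a line. Hence $E$ is stable, and $(E,V)$ is $\alpha$-stable for small $\alpha$.

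The image of $V\otimes E^*$ in $\END(E)$ meets the scalars trivially, so $\HH^2(\sT)$ is dual to $H^0(M\otimes E^*\otimes K)$. We have $M=A^{-1}\oplus A^{-1}$ and an exact sequence
\[ 0\to A^3\to E^*\otimes K\otimes A^{-1}\to A^4\to0.\]
Its connecting map $H^0(A^4)\to H^1(A^3)=H^0(A^4)^*$ is, up to sign, the bilinear form $(x,y)\mapsto\eta(xy)$. This form is nondegenerate when $\eta$ is a sum of evaluations at five general points, and hence for general $\eta$. So $\dim\HH^2(\sT)=2h^0(A^3)=8$. By Lemma~\ref{lem.forget}, the moduli space has dimension at most $8<\gamma$ at $(E,V)$.
\end{example}

\bigskip
\section{Curves on K3 surfaces}
\label{sec.K3}

Let $S$ be a projective K3 surface with $\Pic(S)=\Z H$, where $H$ is ample and $H^2=2g-2$. Such surfaces exist for every $g\ge2$, and a general curve $C\in|H|$ is a Petri curve by Lazarsfeld's theorem \cite{La}. We fix such a curve. It will serve two purposes: it carries the counterexamples of Theorem~\ref{thm.petri}, and it satisfies some degree bounds that we shall transfer to a general curve. The use of sheaves on $S$ in higher rank Brill--Noether theory goes back to Mukai, see \cite{Muk} and the later works \cite{BaF,FO,FL}.

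We identify first Chern classes on $S$ with integers, and we use two facts. The first is immediate by taking determinants:
\begin{equation}\label{equ.trivial}
\text{a generically generated vector bundle on $S$ with $c_1\le0$ is trivial.}
\end{equation}
For the second, let the slope Harder--Narasimhan factors of a vector bundle $\sG$ have ranks $a_i+b_i$ and first Chern classes $-a_i$. Bogomolov's inequality \cite[Theorem 3.4.1]{HL}, applied to each factor, gives
\begin{equation}\label{equ.bogomolov}
\ch_2(\sG)\le(g-1)\sum_i\frac{a_i^2}{a_i+b_i}=(g-1)\sum_i\Big(a_i-\frac{a_ib_i}{a_i+b_i}\Big).
\end{equation}

Assume that $s=\lfloor g/n\rfloor>n$, and put $k=n+s$. Since $ns\le g$, there is a line bundle $A$ on $C$ of degree $g-1+n-s$ with $h^0(A)\ge n$, and hence with $h^1(A)\ge s$ \cite[Chapter V]{ACGH}. Both $(n+1)s$ and $n(s+1)$ exceed $g$. By \eqref{equ.petri}, it follows that $h^0(A)=n$, that $h^1(A)=s$, and that $A$ and $K\otimes A^{-1}$ have no base points.

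The Lazarsfeld--Mukai bundle $\sE$ is the dual of the kernel of $H^0(A)\otimes\Oh_S\to A$. Thus $H^0(\sE^*)=0$, and there is an exact sequence
\[ 0\to H^0(A)^*\otimes\Oh_S\to\sE\to K\otimes A^{-1}\to0.\]
It shows that $\sE$ is globally generated of rank $n$, with
\[ c_1(\sE)=1,\qquad \ch_2(\sE)=s-n,\qquad h^0(\sE)=k,\qquad H^0(\sE(-H))=0.\]
Therefore $E=\sE|_C$ and $V=H^0(\sE)$ form a generated system of type $(n,2g-2,k)$ with determinant $K$.

By \eqref{equ.trivial}, applied to double duals, every nonzero torsion free quotient of $\sE$ has $c_1\ge1$. So every subsheaf of rank less than $n$ has $c_1\le0$, and in particular $\sE$ is slope stable. The stability of such restrictions to $C$ has been studied in \cite{AFO,FO,FL}. We include a short proof, which follows Bogomolov's method for restriction theorems.

\begin{lemma}\label{lem.LMstable} The bundle $E$ is stable.
\end{lemma}

\begin{proof} Let $Q$ be a quotient bundle of $E$ of rank $q$, with $0<q<n$, and let $\sG$ be the kernel of $\sE\to Q$. Then $\sE(-H)\subset\sG\subset\sE$, and
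\[ c_1(\sG)=1-q,\qquad \ch_2(\sG)=s-n-\deg Q+q(g-1).\]
Every subsheaf of $\sG$ has $c_1\le 0$. Every torsion free quotient of $\sG$ receives a generically surjective map from the stable bundle $\sE(-H)$, so its slope is greater than $-1$. Hence in \eqref{equ.bogomolov} we have $a_i\ge0$, $b_i\ge1$ and $\sum a_i=q-1$. It follows that $b_i/(a_i+b_i)\ge1/(a_i+1)\ge1/q$, and
\[ \deg Q\ge s-n+(g-1)\Big(1+\sum_i\frac{a_ib_i}{a_i+b_i}\Big)>(g-1)\Big(2-\frac1q\Big).\]
Since $2-1/q\ge 2q/(q+1)\ge 2q/n$, the slope of $Q$ exceeds $(2g-2)/n$.
\end{proof}

\begin{lemma}\label{lem.LMbalanced} The system $(E,V)$ is balanced.
\end{lemma}

\begin{proof} We first show that every $n$-dimensional subspace $W\subset V$ has nonzero determinant in $H^0(\Oh_S(H))$; in rank two this is an observation of Voisin \cite{Vo}. Otherwise the saturation in $\sE$ of the subsheaf generated by $W$ is a vector bundle of rank less than $n$ with $c_1\le0$. By \eqref{equ.trivial} it is trivial, and it cannot have $n$ independent sections.

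This determinant vanishes along $C$ with multiplicity at most one, so $W$ generates a subsheaf of $E$ of rank at least $n-1$. Hence a subsheaf of $E$ of rank $r\le n-2$ contains at most $r+1$ independent elements of $V$.

The same holds for $r=n-1$. Indeed, suppose that a subspace $W'$ of dimension $n+1$ lies in such a subsheaf. Then $\Lambda^nW'\to H^0(\Oh_S(H))$ takes values in the line spanned by the equation of $C$, so it has a nonzero kernel. As every element of $\Lambda^nW'$ is decomposable, this contradicts the first paragraph. Since $(r+1)/r\le2<k/n$, the system is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.petri}(2)] By the two lemmas, $(E,V)$ is $\alpha$-stable for every $\alpha>0$. There is an injection $\Oh_C^{\oplus n}\to E$ with torsion cokernel, so $h^1(E)\le ng$ and $\dim\HH^2(\sT)\le k\,h^1(E)\le nkg$. By Lemma~\ref{lem.forget}, the tangent space of the moduli space at $(E,V)$ has dimension at most $\beta+nkg$. On the other hand, $\gamma=\beta+\binom{k}{n}$.
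\end{proof}

We turn to the degree bounds.

\begin{lemma}\label{lem.K3degree} Let $(F,W)$ be a generated balanced system of type $(r,f,r+u)$ on $C\in|H|$, with $r,u\ge1$. Then
\begin{equation}\label{equ.degree}
\frac{f}{g-1}\ \ge\ \begin{cases} ru/(r+u)&\text{if }\min(r,u)=1,\\
1&\text{if }r\ge2,\ u\ge2,\\
7/6&\text{if }r\ge3,\ u\ge2.\end{cases}
\end{equation}
\end{lemma}

\begin{proof} We have $H^0(F^*)=0$. Otherwise a hyperplane of $W$ would generate a subsheaf of rank at most $r-1$, and the system would not be balanced.

Let $\sG$ be the kernel of $W\otimes\Oh_S\to F$. It is a vector bundle of rank $r+u$ containing $W\otimes\Oh_S(-H)$, with $c_1=-r$, $\ch_2=r(g-1)-f$ and $H^0(\sG)=0$. The dual sequence $0\to W^*\otimes\Oh_S\to\sG^*\to F^*\otimes K\to0$ shows that $H^0(\sG^*(-H))=0$.

Let $\sF$ and $\sQ$ be the first and the last Harder--Narasimhan factors of $\sG$. The sheaf $\sF$ is locally free, being saturated in $\sG$. The bundles $\sF^*$ and $\sQ^{**}(H)$ are generically generated, and by the two vanishings above they are not trivial. By \eqref{equ.trivial}, all the factors of $\sG$ have slope strictly between $-1$ and $0$. Therefore \eqref{equ.bogomolov} gives
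\[ \frac{f}{g-1}\ge\sum_i\frac{a_ib_i}{a_i+b_i},\qquad a_i,b_i\ge1,\quad \sum a_i=r,\quad\sum b_i=u.\]
If the sum has a single term, its value is $ru/(r+u)$, which satisfies \eqref{equ.degree}. This is always the case when $\min(r,u)=1$. Otherwise we use that every term is at least $1/2$, and at least $2/3$ when $a_i\ge2$. The sum is then at least $1$, and at least $7/6$ when $r\ge3$.
\end{proof}

\bigskip
\section{General curves of large genus}
\label{sec.general}

To transfer Lemma~\ref{lem.K3degree} to a general curve, we interpret the balanced condition in terms of invariant theory.

\begin{lemma}\label{lem.git} Let $W\otimes\Oh\to F$ be a surjection onto a bundle of rank $r$, on a curve over an algebraically closed field of characteristic $0$. It defines a balanced coherent system if and only if its $r$th exterior power $p\in\Hom(\Lambda^rW,H^0(\det F))$ is semistable for the action of $\SL(W)$.
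\end{lemma}

\begin{proof} Take a basis $v_1,\ldots,v_w$ of $W$ and integers $c_1\ge\cdots\ge c_w$ with sum zero. Let $r_j$ be the rank of the subsheaf generated by $v_1,\ldots,v_j$. Among the sets $I$ of $r$ indices with $p(\wedge_{i\in I}v_i)\ne0$, the sum $\sum_{i\in I}c_i$ is maximal for the set of indices at which $r_j$ jumps. By summation by parts, this maximum equals
\[ \sum_{j=1}^{w-1}(c_j-c_{j+1})\Big(r_j-\frac{rj}{w}\Big).\]
By the Hilbert--Mumford criterion, $p$ is semistable if and only if this number is nonnegative for all choices. This means that every subspace $W'$ generates a subsheaf of rank at least $r\dim W'/w$. That is the balanced condition, and it implies that $W\to H^0(F)$ is injective.
\end{proof}

\begin{proposition}\label{prop.generaldegree} Fix $k$ and $g$. On a general curve of genus $g$, every generated balanced system of type $(r,f,r+u)$, with $r,u\ge1$ and $r+u\le k$, satisfies \eqref{equ.degree}.
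\end{proposition}

\begin{proof} Only finitely many types violate \eqref{equ.degree}. For each of them, the balanced systems form an open subset of the relative scheme of degree $f$ maps to a Grassmannian. So the curves carrying such a system form a constructible subset of the moduli space of curves. Suppose that it is dense.

After a finite base change we then find a smooth projective family $\mathcal{C}$ over $\C[[t]]$ with the following properties. Its special fibre $C_0$ is the curve of Section~\ref{sec.K3}, and its generic fibre carries a generated, geometrically balanced system $(F,W)$ of the given type. Extend $\det F$ to a line bundle $\mathcal{L}$ on $\mathcal{C}$. The module $\Gamma=H^0(\mathcal{C},\mathcal{L})$ is free, and $\Gamma/t\Gamma$ embeds into $H^0(\mathcal{L}|_{C_0})$. We fix bases of $\Gamma$ and $W$. By Lemma~\ref{lem.git}, the tensor $p$ defines a semistable $\C((t))$-point of the projective space of a complex representation of $\SL_{r+u}$.

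By semistable reduction \cite[Lemma 5.3]{Mum}, after a further finite base change some translate of this point under $\SL_{r+u}$ has a semistable specialisation $p_0$. The coordinates of $p_0$ are sections of $\mathcal{L}|_{C_0}$ that satisfy the Pl\"ucker relations. After removing their common zeros they define a map from $C_0$ to the Grassmannian, of degree $f_0\le f$. By Lemma~\ref{lem.git}, the corresponding generated system is balanced. This contradicts Lemma~\ref{lem.K3degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.general}] Let $C$ be a Petri curve satisfying Proposition~\ref{prop.generaldegree}. Put $B=\binom{k}{n}$ and $s=k-n$, so that
\begin{equation}\label{equ.gamma2}
\gamma=kd-(ns+1)(g-1)-k^2+mB.
\end{equation}
Let $X$ be an irreducible component of the moduli space, and let $(E,V)\in X$ lie on no other component. There is nothing to prove if $\gamma\le0$, and by Corollary~\ref{cor.bound} we are done if $\delta=0$. Using also Corollaries~\ref{cor.smallk} and~\ref{cor.petri}, we may assume that
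\[ n\ge3,\qquad s\ge1,\qquad m\ge1,\qquad \rk M\ge2.\]
Choose $W$ as in Proposition~\ref{prop.extremal}, and let $(r,f,w)$ be the type of $(F_W,W)$. Write $w=r+u$, so that $\theta=u/w$. We have
\begin{equation}\label{equ.second}
d\ge\frac{nf}{r},\qquad\dim X\ge\beta+w\big(n\theta(g-1)-d\big)+k(w-1).
\end{equation}

\medskip
\emph{Step 1: a bound for $m$.} We claim that $d\ge\frac76(g-1)$. Since $\rk M\ge\max(2,s)$ and $n\ge 3$, we have $n\theta\ge n\max(2,s)/k\ge6/5$. If $\min(r,u)=1$, then \eqref{equ.degree} and \eqref{equ.second} give $d\ge n\theta(g-1)$. If $r=2$ and $u\ge2$, they give $d\ge\frac32(g-1)$. If $r\ge3$ and $u\ge2$, they give $d\ge f\ge\frac76(g-1)$. This proves the claim.

By \eqref{equ.petri} applied to $L$, we have $m(m+d-g+1)\le g$. Hence $m\le5$, and the assumption $g>10B$ gives
\begin{equation}\label{equ.mB}
mB\le\frac{g-1}{2}.
\end{equation}
The same inequality shows that $d<\frac32(g-1)$ when $m\ge2$.

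\medskip
\emph{Step 2: the case $m=1$.} Here $d\le 2g-2$, and \eqref{equ.gamma2} gives
\[\gamma\le\big(3-(n-2)(s-2)\big)(g-1)-k^2+B.\]
If $(n-2)(s-2)\ge4$, this is negative by \eqref{equ.mB}. If $(n-2)(s-2)=3$, then $k=8$ and $B=56$, and it is negative again. We may thus assume that $s\le2$ or that $(n,k)$ is one of $(3,6)$, $(3,7)$, $(4,7)$. In all these cases $ns<2k$.

If $n\theta<2$, then $\delta=0$ by Lemma~\ref{lem.tensor}. If $n\theta>2$, then $w(n\theta-2)=nu-2w$ is a positive integer, and \eqref{equ.second} gives $\dim X\ge\beta+g-1\ge\gamma$.

Assume that $n\theta=2$. By \eqref{equ.second} it suffices to show that $k(w-1)\ge B$. Since $\theta>s/k$, the subsystem $(F_W,W)$ is proper, and Proposition~\ref{prop.extremal}(2) gives
\[ f<\frac{rd}{n}\le\frac{2r}{n}(g-1)=\frac{ru}{r+u}(g-1).\]
By \eqref{equ.degree}, this forces $r,u\ge2$ and $(r,u)\ne(2,2)$. In particular $w=nu/2\ge n$. If $s\le2$, then
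\[ k(w-1)\ge k(n-1)\ge\frac{k(n+1)}{2}\ge B.\]
In the three remaining cases we have either $n=3$ and $u=2r$, or $n=4$ and $u=r$. Hence $w\ge6$ and $k(w-1)\ge5k\ge B$, because $B=20$ for $k=6$ and $B=35$ for $k=7$.

\medskip
\emph{Step 3: the case $m\ge2$.} Here $d<\frac32(g-1)$. If $s\ge3$, then $ns\ge\frac32k$, and \eqref{equ.gamma2} and \eqref{equ.mB} give $\gamma<0$. If $n\theta>\frac32$, then $w(n\theta-\frac32)\ge\frac12$, and \eqref{equ.second} and \eqref{equ.mB} give $\dim X\ge\beta+\frac12(g-1)\ge\gamma$.

We are left with $s\le2$ and $n\theta\le\frac32$. Then $\rk M\le\theta k\le3(n+2)/(2n)<3$, so that $\rk M=2$. If $s=2$, the system is generically generated and $\delta=0$ by Lemma~\ref{lem.petridefect}(2).

If $s=1$, the inequalities $2/(n+1)\le\theta\le3/(2n)$ force $n=3$, $k=4$ and $\theta=\theta(V)=\frac12$. Thus $(F_V,V)$ is a generated balanced system of rank two with four sections, and $\deg F_V\ge g-1$ by \eqref{equ.degree}. By $\alpha$-stability $d>\frac32\deg F_V\ge\frac32(g-1)$, so this last case does not occur.
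\end{proof}

\end{document}
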